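# Junctions of line defects in infinite networks of resistors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equivalent resistance between arbitrary nodes of an infinite square lattice in which four semi-infinite line defects of independent strengths meet at a node. In general this network has no translational symmetry. Its special cases include straight and semi-infinite line defects, corners, T-junctions and crossings. The Green's function is expressed exactly through two solutions of a 2×2 Riemann–Hilbert problem. We find an invariant quadratic form for this problem. For generic strengths, it reduces the solution to quadratures and a Jacobi inversion on an explicit curve of genus two; the remaining strengths follow by continuity. The curve is elliptic for T-junctions and for a line defect bent through a right angle, where a single Jacobi elliptic function gives the division of current at the corner.

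## 1. Introduction

The two-point resistance of the infinite square lattice of equal resistors is a classical application of lattice Green's functions [1, 2]. The same equations govern random walks [3] and, with complex impedances, circuits that imitate electronic band structures [4]. It is therefore useful to know which imperfect lattices remain exactly solvable.

Changing finitely many resistors is a perturbation of finite rank and can be treated by linear algebra [5, 6]. Németh, Cserti and Széchenyi [7] extended this approach to infinite periodic line defects by a Fourier transformation along the line. They pointed out that their method fails once the last translational symmetry is lost, as happens already for a semi-infinite line.

Some geometries of this kind have been solved in other settings. The scalar Wiener–Hopf method handles a semi-infinite crack [8, 9], a step in the properties of a lattice surface [10] and a pair of parallel half-lines [11]. The Green's function of the grid with a diagonal slit is also known [12]. Right angles have been treated when the half-axes are impenetrable, as in diffraction by a Dirichlet wedge [13, 14], walks avoiding a quadrant [15, 16] and walks confined to a quadrant with weighted edges [17]. A junction of resistive line defects is different: current passes through every arm, so all four quadrants are coupled. We know of no earlier solution of this problem.

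Here we solve the junction of four arms with four arbitrary resistances. The main step is the construction of a quadratic form that is conserved by the coupled equations. Passing from such a structure to a scalar problem on a Riemann surface is an established technique [18–20], which Antipov and Silvestrov applied to a right-angled conductive wedge in the continuum [21]. Our contributions are the reduction of the lattice problem, the invariant itself and the resulting formulas.

Section 2 fixes the notation. In section 3, we express the resistance through two fundamental solutions of a Riemann–Hilbert problem, and in section 4 we construct them. Section 5 treats special junctions. Junctions of perpendicular line defects are obtained in appendix A, and appendix B contains an independent check.

## 2. Short review: perfect lattice and a single quadrant

We measure resistances in units of the unperturbed resistor. With $\cosh s=2-\cos k$, the resistance of the perfect lattice is [2]

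$$
R_0(x,y)=\frac1\pi\int_0^\pi dk\,\frac{1-e^{-|y|s}\cos kx}{\sinh s}, \tag{1}
$$

which grows as $\pi^{-1}\ln|\mathbf r|+O(1)$ for $\mathbf r=(x,y)$. In place of $k$ we use

$$
t=\frac1{\sin^2(k/2)},\qquad p=\sqrt{1+t},\qquad q=\sqrt{1-t},\qquad d\mu(t)=\frac{2\sqrt{t-1}}{\pi t^2}\,dt. \tag{2}
$$

All integrals with respect to $\mu$ run over $t\ge1$. There we have $2-2\cos k=4/t$, $2\sinh s=4p/t$ and $e^s=(p+1)/(p-1)$. For complex $t$, the plane is cut along $t\ge1$ and $t\le-1$, and both square roots have positive real part.

A parallel line defect of strength $g$ consists of resistors $1/(1-g)$ along a lattice line. In the present notation, the result of reference [7] for two neighbouring nodes on it is

$$
R^\parallel(g)=\frac1\pi\int_0^\pi\frac{dk}{p-g}. \tag{3}
$$

The functions $\xi_m(t)=\sin mk/\sin k$, $m\ge1$, are orthonormal with respect to $(4/t)\,d\mu$. The sine series of a geometric sequence gives

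$$
e^{-ms(\tau)}=\int\frac{t\tau}{4(t+\tau)}\,\xi_m(t)\,\frac4t\,d\mu(t). \tag{4}
$$

Let $G_Q$ be the Green's function of the lattice with both axes grounded. It vanishes unless its arguments lie in the same open quadrant, where the method of images gives

$$
G_Q(\mathbf r,\mathbf r')=\tfrac12\big[R_0(x-x',y+y')+R_0(x+x',y-y')-R_0(x-x',y-y')-R_0(x+x',y+y')\big]. \tag{5}
$$

It is bounded in $\mathbf r$. By equation (1), its value next to an axis is

$$
G_Q\big((m,1),(m',n')\big)=\int\xi_m\,\xi_{m'}\,e^{-n's}\,\frac4t\,d\mu. \tag{6}
$$

All networks below are connected and have bounded conductances, so they are recurrent. We use two standard consequences [3]. First, a bounded potential that vanishes at the origin and has no sources elsewhere is identically zero. Second, let $G(\mathbf r,\mathbf r')$ be the bounded potential produced by a unit current that enters at $\mathbf r'$ and leaves at the grounded origin. Then

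$$
R(\mathbf r,\mathbf r')=G(\mathbf r,\mathbf r)+G(\mathbf r',\mathbf r')-2G(\mathbf r,\mathbf r'). \tag{7}
$$

## 3. Junction of four parallel line defects

Let $\mathbf e_1,\dots,\mathbf e_4$ be the unit vectors pointing east, north, west and south. Arm $j$ is the half-axis in the direction $\mathbf e_j$. Each of its resistors is replaced by $1/(1-g_j)$, with arbitrary $g_j<1$.

For a node $\mathbf r$, let $m=\mathbf r\cdot\mathbf e_j$, and let $n$ be its distance from the axis containing arm $j$. We attach to this arm the modes

$$
\sigma_j(\mathbf r;t)=\begin{cases}\xi_m(t)\,e^{-ns}&\text{if }m>0,\\0&\text{if }m\le0,\end{cases} \tag{8}
$$

and look for the Green's function in the form

$$
V(\mathbf r)=G_Q(\mathbf r,\mathbf r')+\sum_{j=1}^4\int f_j(t)\,\sigma_j(\mathbf r;t)\,d\mu(t). \tag{9}
$$

For any integrable amplitudes $f_j$, this potential vanishes at the origin and satisfies Kirchhoff's law off the axes.

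Throughout, $\nu$ denotes a small positive exponent that may change from line to line. The potential (9) is bounded if $f_j=\text{const}+O(t^{-\nu})$. Indeed, $\sigma_j\,d\mu=\pi^{-1}\cot(k/2)\sin(mk)\,e^{-ns}dk$, so the remainder contributes an integral dominated by $\int k^{2\nu-1}dk$. The contribution of the constant is bounded by the second mean value theorem, since $k\cot(k/2)e^{-ns}$ is decreasing and the partial integrals of $\sin(mk)/k$ are uniformly bounded.

It remains to impose Kirchhoff's law on the arms. We introduce $C(t,\tau)=t\tau/[4(t-\tau)]$ and

$$
F(t)=\int C(t,\tau)\,(f_1+f_3)\,d\mu(\tau),\qquad H(t)=-\int C(t,-\tau)\,(f_2+f_4)\,d\mu(\tau). \tag{10}
$$

For any pair $\Psi=(F,H)$ and $t\ge1$, we write

$$
\psi_1(t)=\psi_3(t)=H(t),\qquad \psi_2(t)=\psi_4(t)=F(-t).
$$

At the node $m\mathbf e_1$, the mode $\sigma_1$ produces the outflow

$$
\big[(1-g_1)(2-2\cos k)+2(1-e^{-s})\big]\xi_m=\frac4t\,(p-g_1)\,\xi_m .
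$$

The modes $\sigma_2$ and $\sigma_4$ each produce $-e^{-ms}$, and $\sigma_3$ produces nothing. The source feeds the node with the current $\int\xi_m\sigma_1(\mathbf r')(4/t)\,d\mu$. This follows from equation (6), or from orthonormality if $\mathbf r'$ lies on the arm. The other arms are analogous. By equation (4), Kirchhoff's law therefore holds on all arms if

$$
(p-g_j)\,f_j(t)=\psi_j(t)+\sigma_j(\mathbf r';t),\qquad j=1,\dots,4. \tag{11}
$$

Let the subscripts $\pm$ denote limits from above and below. Each function in equation (10) has a single cut, with the jump

$$
F_+-F_-=q_+\,(f_1+f_3)(t)\quad(t>1),\qquad H_+-H_-=p_+\,(f_2+f_4)(-t)\quad(t<-1). \tag{12}
$$

Conversely, by Liouville's theorem, a pair with these jumps is given by equation (10) if it vanishes at $t=0$ and is $O(|t|^{1-\nu})$. Here and below, the densities of the Cauchy integrals are holomorphic in a sector around the integration path for large $|t|$. Growth estimates may thus be differentiated, and they hold uniformly up to the cuts.

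Without a source, equations (11) and (12) become

$$
\begin{aligned}
F_+-F_-&=q_+AH\quad(t>1),& A&=\frac1{p-g_1}+\frac1{p-g_3},\\
H_+-H_-&=p_+BF\quad(t<-1),& B&=\frac1{q-g_2}+\frac1{q-g_4}.
\end{aligned} \tag{13}
$$

By a *solution* we mean a pair satisfying equation (13) in which each component is holomorphic off its cut and continuous up to both sides of it.

A solution with $\Psi(0)=0$ and $\Psi=\text{const}\cdot(q,p)+O(|t|^{1/2-\nu})$ must vanish identically. To see this, note that the amplitudes $f_j=\psi_j/(p-g_j)$ define a bounded potential with no sources away from the origin. This potential is zero, so $\int f_j\xi_m\,d\mu=0$ for all $m$. The $\xi_m$ span the polynomials in $\cos k$, hence $f_j=0$ and $\Psi=0$. We call this the *vanishing property*.

### 3.1. Two fundamental solutions

For the perfect lattice, substitution shows that

$$
\Psi_0^{\rm I}=\frac1\pi\left(-\frac{\arccos(-t)}p,\ \frac{\arccos t}q\right),\qquad\Psi_0^{\rm II}=(q,p) \tag{14}
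$$

are solutions, with $qH_0^{\rm I}-pF_0^{\rm I}=1$. We now show that for all $g_j<1$ there are solutions with the same behaviour at infinity:

$$
\Psi^{\rm I}=O(|t|^{-1/2}\ln|t|),\qquad qH^{\rm I}-pF^{\rm I}=1+O(|t|^{-\nu}),\qquad\Psi^{\rm II}=(q,p)+O(|t|^{1/2-\nu}). \tag{15}
$$

Write equation (13) as $\Psi_+=J\Psi_-$, where $J$ is triangular with unit diagonal, and let $J_0$ be its value for the perfect lattice. Substitute $\Psi=Y\phi$, where $Y$ has the columns $t\Psi_0^{\rm I}$ and $\Psi_0^{\rm II}$. Then

$$
\phi_+=\big[1+Y_+^{-1}(J-J_0)Y_-\big]\phi_- .
$$

We have $\det Y=-t$, $Y=O(|t|^{1/2}\ln|t|)$ and $J-J_0=O(|t|^{-1/2})$. The second term in the bracket is therefore $O(|t|^{-1/2}\ln^2|t|)$, and it vanishes like a square root at $t=\pm1$. In the variable $z=4/t$, the bracket is thus Hölder continuous on $[-4,4]$. It has unit determinant and equals the identity at $z=0,\pm4$. We extend it by the identity to a smooth closed contour.

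A classical theorem [22, chapter 18] states that such a problem has two independent solutions, Hölder continuous up to the contour, whose orders of growth at $z=\infty$ add up to zero. Their polynomial combinations of at most linear growth form a space of dimension at least four. Requiring $\phi_2$ to be bounded leaves a space of dimension at least three, on which $\Psi=Y\phi$ is regular at $t=0$.

By the vanishing property, the map $\Psi\mapsto(\Psi(0),\phi_1|_{t=\infty})$ from this space to $\mathbb C^3$ is injective, and hence bijective. We define $t\Psi^{\rm I}$ as the preimage of $(0,0,1)$. Since $qH^{\rm I}-pF^{\rm I}=\phi_1$, the first two statements of equation (15) follow.

For any two solutions, $[\Psi,\Psi']=FH'-HF'$ has no jumps and is entire. If $\phi_1|_{t=\infty}=0$, then $[\Psi,\Psi^{\rm I}]$ tends to $\phi_2|_{t=\infty}$, so it equals this constant. On this subspace $\Psi(0)$ is arbitrary, while $\Psi^{\rm I}(0)\ne0$ by the vanishing property. The constant can therefore be made equal to one. This gives $\Psi^{\rm II}$, with

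$$
[\Psi^{\rm II},\Psi^{\rm I}]=1,\qquad \Psi=[\Psi,\Psi^{\rm I}]\,\Psi^{\rm II}+[\Psi^{\rm II},\Psi]\,\Psi^{\rm I}\quad\text{for every pair }\Psi. \tag{16}
$$

By equation (16) and Liouville's theorem, every solution that is $O(|t|^{1/2-\nu})$ is a constant multiple of $\Psi^{\rm I}$. Thus $\Psi^{\rm I}$ is unique, and $\Psi^{\rm II}$ is unique up to adding a multiple of $\Psi^{\rm I}$.

### 3.2. Green's function and effective resistance

Put $\varepsilon_1=\varepsilon_3=1$ and $\varepsilon_2=\varepsilon_4=-1$. To include the source, we vary the constants:

$$
\Psi=I^{\rm I}\,\Psi^{\rm II}-I^{\rm II}\,\Psi^{\rm I},\qquad I^{a}(t)=\sum_{l=1}^4\int C(t,\varepsilon_l\tau)\,\psi^a_l(\tau)\,\frac{\sigma_l(\mathbf r';\tau)}{p(\tau)-g_l}\,d\mu(\tau). \tag{17}
$$

Equation (16) gives $H^{\rm I}\Psi^{\rm II}-H^{\rm II}\Psi^{\rm I}=(1,0)$ and $F^{\rm I}\Psi^{\rm II}-F^{\rm II}\Psi^{\rm I}=(0,-1)$. Hence the jumps of $I^{\rm I}$ and $I^{\rm II}$ supply exactly the source terms in equations (11) and (12). Also, $\Psi(0)=0$.

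In the variable $z$, the kernel $C$ is the Cauchy kernel $1/(z'-z)$, and $\sigma_l\,d\mu/(p-g_l)$ has a Hölder continuous density. The functions $\psi_l^{\rm I}$ and $z\psi_l^{\rm II}$ are Hölder continuous and vanish at $z=0$. Cauchy integrals preserve Hölder continuity [22], so $I^{\rm I}=\text{const}+O(|z|^\nu)$. Using $z/(z'-z)=z'/(z'-z)-1$, we likewise find $zI^{\rm II}=O(|z|^\nu)$.

It follows that $\Psi=\text{const}\cdot(q,p)+O(|t|^{1/2-\nu})$. The potential (9) is then bounded, so it is the Green's function:

$$
\begin{aligned}
G(\mathbf r,\mathbf r')={}&G_Q(\mathbf r,\mathbf r')+\sum_{j=1}^4\int d\mu(t)\,\frac{\sigma_j(\mathbf r;t)\,\sigma_j(\mathbf r';t)}{p(t)-g_j}\\
&+\sum_{j,l=1}^4\int d\mu(t)\int d\mu(\tau)\,\frac{\sigma_j(\mathbf r;t)}{p(t)-g_j}\,\frac{\sigma_l(\mathbf r';\tau)}{p(\tau)-g_l}\,C(\varepsilon_jt,\varepsilon_l\tau)\big[\psi_j^{\rm II}(t)\psi_l^{\rm I}(\tau)-\psi_j^{\rm I}(t)\psi_l^{\rm II}(\tau)\big].
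\end{aligned} \tag{18}
$$

Equations (7) and (18) are the main result of this section. They give the resistance between any two nodes for all $g_j<1$. The bracket cancels the pole of $C$, so no principal value is needed. The kernel has the integrable form familiar from reference [23].

### 3.3. Current injected at the junction

The solution $\Psi^{\rm I}$ has a direct physical meaning. Let $f_j$ and $W$ be the amplitudes and the potential that belong to $(F,H)=t\Psi^{\rm I}$, so that $W(\mathbf e_j)=\int f_j\,d\mu$. Differentiating equation (10) at $t=0$ gives

$$
W(\mathbf e_1)+W(\mathbf e_3)=-4F^{\rm I}(0),\qquad W(\mathbf e_2)+W(\mathbf e_4)=4H^{\rm I}(0).
$$

To find the total current, consider $Z=(q-1)H-(p-1)F$. It has a double zero at $t=0$ and equals $t+o(t)$ at infinity. Comparing jumps shows that $Z=t+\tilde F-\tilde H$, where the tilde denotes equation (10) with $f_j$ replaced by $(1-g_j)f_j$. The condition $Z'(0)=0$ then reads $\sum_j(1-g_j)W(\mathbf e_j)=4$.

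In the perfect lattice $W=O(\ln^2|\mathbf r|)$, so the discrete Liouville theorem gives $W=2R_0$. In general, the amplitudes differ from those of the perfect lattice by $\text{const}+O(t^{-\nu})$, so $W-2R_0$ is bounded.

Thus $-W/4$ describes a unit current flowing from the origin to infinity. It is the only such potential that vanishes at the origin and differs boundedly from $-R_0/2$. The voltages $v_j$ across the first bonds of the arms satisfy

$$
v_1+v_3=-F^{\rm I}(0),\qquad v_2+v_4=H^{\rm I}(0),\qquad\sum_j(1-g_j)\,v_j=1. \tag{19}
$$

## 4. Closed form of the fundamental solutions

### 4.1. An invariant quadratic form

For the horizontal arms, we define

$$
a_x=\frac{g_1+g_3}2,\qquad b_x=g_1g_3,\qquad d_x=\frac{(g_1-g_3)^2}4,\qquad E_x=p^2-b_x . \tag{20}
$$

The quantities $a_y,b_y,d_y$ are defined in the same way from $g_2,g_4$, and $E_y=q^2-b_y$. Consider $\mathcal Q(\Psi)=\alpha F^2+2\beta FH+\gamma H^2$ with

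$$
\begin{aligned}
\alpha&=(p-g_1)(p-g_3)\,\big[E_xE_y+2d_y(a_xp+b_x)\big],\\
\beta&=-E_xE_y(p-a_x)(q-a_y)-2d_xa_y\,pE_y-2d_ya_x\,qE_x+2d_xd_y\,pq,\\
\gamma&=(q-g_2)(q-g_4)\,\big[E_xE_y+2d_x(a_yq+b_y)\big].
\end{aligned} \tag{21}
$$

We claim that $\mathcal Q(\Psi)$ is entire for every solution. The coefficient $\alpha$ is even in $q$. Separating the even and odd parts of the other two gives

$$
\beta=\beta_{\rm e}-\tfrac12qA\alpha,\qquad\gamma=\gamma_{\rm e}-qA\beta_{\rm e},\qquad\beta_{\rm e}=a_yE_y(p+a_x)(p-g_1)(p-g_3), \tag{22}
$$

where $\gamma_{\rm e}$ is even in $q$. With $X=F-\tfrac12qAH$, we obtain

$$
\mathcal Q=\alpha X^2+2\beta_{\rm e}XH+\big(\gamma_{\rm e}-\tfrac14q^2A^2\alpha\big)H^2 . \tag{23}
$$

The conditions on the cut $t>1$ say precisely that $X$ and $H$ have no jump there. The coefficients in equation (23) are even in $q$, so $\mathcal Q$ has no jump either. Equation (21) is symmetric under exchanging the two axes, so the same holds for $t<-1$. This proves the claim.

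Multiplying out the discriminant $\Delta=\beta^2-\alpha\gamma$ gives the following identity, valid for independent $p$ and $q$:

$$
\Delta=\big(d_yE_x+d_xE_y-3d_xd_y\big)\big(E_x^2E_y^2+4d_xb_y\,p^2E_y+4d_yb_x\,q^2E_x+4d_xd_y\,p^2q^2\big). \tag{24}
$$

This is a polynomial in $t$ of degree at most five.

For symmetric junctions, the coefficients (21) have a common factor. From now on, $\alpha,\beta,\gamma$ are divided by the factor in table 1, and $\Delta$ by its square. The case $g_1=g_3$ is reduced to $g_2=g_4$ by rotating the lattice.

**Table 1.** Normalization of the quadratic form and the associated integer $h$.

| Strengths | Factor | $h$ | Example |
|---|---|---|---|
| general | $-1$ | 2 | corner |
| $g_2=g_4\ne0$ | $E_y$ | 1 | T-junction |
| $g_2=g_4=0$ | $E_xE_y$ | 0 | semi-infinite line |

In each case the coefficients remain polynomials in $p$ and $q$, and

$$
(\alpha,\beta,\gamma)=t^h\big[(p^2,-pq,q^2)+O(|t|^{1/2})\big]. \tag{25}
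$$

By equations (15) and (25), $U(t)=\mathcal Q(\Psi^{\rm I})$ is a monic polynomial of degree $h$. Furthermore,

$$
N_R\equiv\alpha F^{\rm I}+\beta H^{\rm I}=-p\,t^h\big[1+O(|t|^{-\nu})\big],\qquad N_L\equiv\beta F^{\rm I}+\gamma H^{\rm I}=q\,t^h\big[1+O(|t|^{-\nu})\big]. \tag{26}
$$

The second solution now follows algebraically from the first. By polarization of $\mathcal Q$, the function $S=N_RF^{\rm II}+N_LH^{\rm II}$ is entire. It is $O(|t|^{h+1-\nu})$, and adding a multiple of $\Psi^{\rm I}$ to $\Psi^{\rm II}$ adds a multiple of $U$ to it. We can therefore make it a polynomial of degree less than $h$. Equation (16) gives

$$
\Psi^{\rm II}=\frac{(N_L,-N_R)+S\,\Psi^{\rm I}}{U}. \tag{27}
$$

The components of $\Psi^{\rm I}$ have no common zero, again by equation (16). Hence $S$ is the unique polynomial of degree less than $h$ for which this quotient has no poles.

### 4.2. Scalar problem on a hyperelliptic curve

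For the rest of this section, we assume that $\Delta$ is nonzero and has only simple roots. Its degree is then $2h+1$ or $2h$.

This assumption holds outside a proper algebraic subset of the parameter space. For example, $(g_1,g_2,g_3,g_4)=(-1,-2,0,0)$ gives the five roots $-2/3$, $\pm1$ and $\pm\sqrt2$. The resistances at exceptional strengths are limits of the generic ones, because Rayleigh's monotonicity law [3] gives

$$
\left|\ln\frac{R}{R'}\right|\le\max_j\left|\ln\frac{1-g_j}{1-g_j'}\right|
$$

for any two sets of strengths and any fixed pair of distinct nodes.

Let $\Gamma$ be the line $\operatorname{Re}t=c$, oriented upwards. We choose $c$ close to zero, so that the poles of $A$ lie to its left and those of $B$ to its right, and so that $\alpha\gamma\Delta\ne0$ on it. On the affine curve $\Sigma$ given by $w^2=\Delta(t)$, we define

$$
\Phi(t,w)=\begin{cases}-(N_R+wH^{\rm I})/p&\text{if }\operatorname{Re}t>c,\\ \phantom{-}(N_L-wF^{\rm I})/q&\text{if }\operatorname{Re}t<c.\end{cases} \tag{28}
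$$

Since $N_R=\alpha X+\beta_{\rm e}H^{\rm I}$, this function is holomorphic over the whole right half-plane, including the cut. The same is true on the left. At infinity, $\Phi/U\to1$.

The identity $(\beta-w)(N_R+wH^{\rm I})=\alpha(N_L-wF^{\rm I})$ gives a scalar jump condition on the two lifts $\Gamma_\pm$ of $\Gamma$:

$$
\Phi_{\rm left}=\chi\,\Phi_{\rm right},\qquad\chi=\frac{p\,(w-\beta)}{q\,\alpha}=1+O(|t|^{-1/2}). \tag{29}
$$

Next, we locate the zeros of $\Phi$. Let $D_0$ be the formal sum of the points $(t,-\beta)$ over the zeros of $\alpha$ to the right of $\Gamma$, and of the points $(t,\beta)$ over the zeros of $\gamma$ to the left. Each point is counted with the multiplicity of that zero.

For holomorphic $N_R$ and $H$, the quotient $X=(N_R-\beta_{\rm e}H)/\alpha$ is holomorphic if and only if $N_R+wH$ vanishes on the right part of $D_0$. Indeed, equation (23) shows that $\alpha$ divides $\beta_{\rm e}^2-w^2$. Away from branch points, $w+\beta_{\rm e}$ therefore vanishes on the relevant sheet to at least the order of $\alpha$. At a branch point, the zero of $\alpha$ must be simple, and both conditions reduce to $N_R=0$. The left side is analogous.

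The product $\Phi(t,w)\Phi(t,-w)$ equals $\alpha U/p^2$ on the right and $\gamma U/q^2$ on the left. Thus $\Phi$ has exactly $h$ further zeros, which lie over the roots $t_1,\dots,t_h$ of $U$. We denote them by $(t_i,-w_i)$ and put $P_i=(t_i,w_i)$. The divisor of $\Phi/U$, that is, its zeros minus its poles, is then $D_0-\sum_iP_i$. A zero over $\Gamma$ is counted once; its order is the same from both sides by equation (29).

### 4.3. Solution by Jacobi inversion

Let $O_\pm$ be the points of $\Gamma_\pm$ over $t=c$, and let $n_\pm$ be the winding numbers of $\chi$ along $\Gamma_\pm$. We take the branch of $\ln\chi$ that vanishes at both ends of $\Gamma_\pm$ and is continuous except at $O_\pm$.

For a finite sum $\mathcal P$ of bounded oriented paths on $\Sigma$ and a differential $\omega$, define

$$
\langle\omega\rangle=\frac1{2\pi i}\int_{\Gamma_++\Gamma_-}\ln\chi\ \omega+\int_{\mathcal P}\omega,\qquad
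\Xi(t)=\frac12\Big\langle\frac{dt'}{t'-t}\Big\rangle,\qquad\Theta(t)=\frac12\Big\langle\frac{dt'}{w'(t'-t)}\Big\rangle. \tag{30}
$$

The kernel of $\Xi+w\Theta$ is $(w+w')\,dt'/[2w'(t'-t)]$. This is the Weierstrass analogue of the Cauchy kernel [19], whose only singularity on $\Sigma$ is a simple pole of residue one on the diagonal. Consequently, $e^{\Xi+w\Theta}$ has the jump (29), and its divisor is $n_+O_++n_-O_-+\partial\mathcal P$. Here $\partial\mathcal P$ is the sum of the end points minus the starting points.

We shall prove that the equations

$$
\partial\mathcal P=D_0-n_+O_+-n_-O_--\sum_{i=1}^hP_i,\qquad\Big\langle\frac{t^l\,dt}w\Big\rangle=0\quad(0\le l<h) \tag{31}
$$

for the points $P_i$ and the paths $\mathcal P$ are solvable, and that every solution gives

$$
\Phi=U\,e^{\Xi+w\Theta},\qquad U=\prod_{i=1}^h(t-t_i). \tag{32}
$$

Both statements use the behaviour at infinity. After the two sheets are added, the density of $\Theta$ on the far parts of $\Gamma$ is proportional to $w^{-1}\ln[(\beta-w)/(\beta+w)]=O(|t|^{-h-1})$. For any $\mathcal P$, we therefore have

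$$
\Xi\to0,\qquad\Theta=-\sum_{l=0}^{h-1}\frac1{2t^{l+1}}\Big\langle\frac{t'^{\,l}dt'}{w'}\Big\rangle+O(|t|^{-h-1}\ln|t|). \tag{33}
$$

To prove solvability, start from the function (28). Take the branch of $\ln(\Phi/U)$ with argument in $(\vartheta-2\pi,\vartheta)$, for a generic $\vartheta\in(0,2\pi)$. As $\Phi/U\to1$, this logarithm jumps by $2\pi i$ across finitely many bounded arcs. Its jump across $\Gamma_\pm$ is $\ln\chi$, apart from integer multiples of $2\pi i$ on finitely many further bounded arcs. Let $\mathcal P$ consist of all these arcs, weighted by the corresponding integers.

The difference $\ln(\Phi/U)-\Xi-w\Theta$ then has no jumps. Its isolated singularities are at most logarithmic, so they are removable. It therefore equals $e_0(t)+we_1(t)$ with entire $e_0$ and $e_1$. Both tend to zero by equation (33), so both vanish.

Comparing divisors now gives the first equation in (31). Moreover, $w\Theta\to0$, while $|w|$ grows at least as fast as $|t|^h$. By equation (33), this gives the remaining equations.

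Conversely, take any solution of equation (31) and define $\Phi$ by equation (32). It is holomorphic on both sides of $\Gamma_\pm$ and vanishes on $D_0$. Reading equation (28) backwards defines a pair through

$$
\begin{aligned}
H^{\rm I}&=-p\,Ue^{\Xi}\,\frac{\sinh w\Theta}w,&\alpha F^{\rm I}+\beta H^{\rm I}&=-p\,Ue^\Xi\cosh w\Theta&&(\operatorname{Re}t>c),\\
F^{\rm I}&=-q\,Ue^{\Xi}\,\frac{\sinh w\Theta}w,&\beta F^{\rm I}+\gamma H^{\rm I}&=q\,Ue^\Xi\cosh w\Theta&&(\operatorname{Re}t<c).
\end{aligned} \tag{34}
$$

By the criterion of section 4.2, this pair has no poles and satisfies equation (13). By equation (29), its two definitions agree on $\Gamma$. Equation (33) shows that it is $O(|t|^{-1/2}\ln|t|)$, so it is a constant multiple of $\Psi^{\rm I}$. The constant is one because $\Phi/t^h\to1$. This completes the proof, and it also shows that the points $P_i$ are unique up to order.

Equations (27), (31) and (34) are the main result of this section. They supply the functions entering the Green's function (18) in terms of one-dimensional integrals of elementary functions and at most two points $P_i$. These points depend on the strengths but not on the nodes. When $\deg\Delta=2h+1$, equation (31) is the classical Jacobi inversion problem of genus $h$, which is solved by Riemann theta functions [19].

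## 5. Analytical results for special junctions

### 5.1. Corner

For $g_3=g_4=0$, equation (24) becomes

$$
\Delta=\tfrac14\big(g_2^2p^2+g_1^2q^2-\tfrac34g_1^2g_2^2\big)\,(1-t^2)\,\big(1+\tfrac14g_1^2g_2^2-t^2\big). \tag{35}
$$

A corner with unequal arms thus generically leads to genus two. For $g_1=g_2=g$, which is a single line defect bent through a right angle, the first factor is constant and the curve is elliptic. We carry out the inversion for $-4^{1/3}<g<1$, $g\ne0$.

The curve is parametrized by Jacobi functions of modulus $\kappa$, with quarter periods $K$ and $K'$:

$$
t=\operatorname{sn}u,\qquad w=\frac{g\sqrt{8-3g^2}}{4\kappa}\operatorname{cn}u\operatorname{dn}u,\qquad\kappa=\big(1+\tfrac14g^4\big)^{-1/2}. \tag{36}
$$

The differential $dt/w$ is proportional to $du$. The normalized coefficients are

$$
\alpha=p^2(p-g)\big(p^3-2p-\tfrac14g^3\big),\qquad\beta=pq\Big[pq\big(p-\tfrac g2\big)\big(q-\tfrac g2\big)+\tfrac14g^3(p+q)-\tfrac18g^4\Big],
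$$

and $\gamma$ is obtained from $\alpha$ by replacing $p$ with $q$.

The signs of the cubic factor at $p=\pm1$ show that it has three real roots, of which exactly one, $p_*$, exceeds 1. Since $\operatorname{Re}p\ge1$ for $\operatorname{Re}t\ge0$, we may take $c=0$. The divisor $D_0$ consists of $u_*$ and $u_*+2K$, where

$$
\operatorname{sn}u_*=p_*^2-1,\qquad w(u_*)=-\tfrac1{16}g^4(p_*-g)(2p_*+g). \tag{37}
$$

Counting points in equation (31) gives $n_++n_-=0$. On $\Gamma$, both $\beta$ and $w$ are real, and $\beta^2-w^2=|\alpha|^2>0$. The ratio $(\beta-w)/(\beta+w)$ of the two values of $\chi$ is therefore positive, so $n_+=n_-=0$.

Uniqueness of $\Psi^{\rm I}$ implies $F^{\rm I}(t)=-H^{\rm I}(-t)$. Hence $\Phi$ is invariant under $(t,w)\to(-t,-w)$, which is the shift $u\to u+2K$. So is the sum of paths constructed in section 4.3.

We may thus write the points $P_i$ as $u_0$ and $u_0+2K$. Then $U=t^2-\operatorname{sn}^2u_0$, and $\int_{\mathcal P}du=2(u_*-u_0)$ for a suitable representative of $u_0$ modulo $2K$ and $2iK'$. The condition with $l=0$ in equation (31) gives

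$$
u_0=u_*-\frac1\pi\int_0^{K'}d\eta\ \operatorname{artanh}\frac w\beta\bigg|_{u=i\eta}. \tag{38}
$$

Finally, we evaluate $U=\mathcal Q(\Psi^{\rm I})$ at $t=0$, where $\alpha-\beta=-\tfrac18(8-3g^2)(2-2g+g^2)$. The voltages $v_j$ are positive by the maximum principle. Equation (19) then gives

$$
v_1+v_3=\frac{2\,|\operatorname{sn}u_0|}{\sqrt{(8-3g^2)(2-2g+g^2)}},\qquad(1-g)\,v_1+v_3=\frac12. \tag{39}
$$

A unit current injected at the corner sends $(1-g)v_1$ into each modified arm and $v_3$ into each of the other two.

For small $g$, we have $\operatorname{cn}^2u_*=-g^3p_*/4$ and $u_0-u_*=O(g)$, so $\operatorname{sn}^2u_0=1+O(g^3)$. It follows that

$$
v_1=\frac14+\frac5{32}\,g+O(g^2), \tag{40}
$$

in agreement with the direct perturbative calculation in appendix B.

### 5.2. T-junction and crossing

A half-line ending on a full line corresponds to $g_3=0$ and $g_2=g_4$. Here $h=1$ and

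$$
\Delta=\tfrac14g_1^2\,p^2\big[-p^4+(2-g_2^2)\,p^2+g_1^2g_2^2\big]. \tag{41}
$$

The three roots in $t$ are distinct whenever $g_1g_2\ne0$. Section 4.3 therefore covers every T-junction, and equation (31) is the inversion of one elliptic integral of the first kind.

For two crossing lines, $g_1=g_3$ and $g_2=g_4$, the discriminant vanishes identically, but the solution can be written down directly. Substitution shows that $\Psi^{\rm II}=(q-g_2,\,p-g_1)$. With

$$
T(t)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{dt'}{[p(t')-g_1][q(t')-g_2](t'-t)}, \tag{42}
$$

we have $H^{\rm I}=-(p-g_1)T$ for $\operatorname{Re}t>0$ and $F^{\rm I}=-(q-g_2)T$ for $\operatorname{Re}t<0$. The other component is fixed by $[\Psi^{\rm II},\Psi^{\rm I}]=1$. The jump of $T$ makes the two definitions agree, and $T=O(\ln|t|/|t|)$ gives equation (15). The choice $g_2=0$ is the parallel line defect of reference [7].

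### 5.3. Semi-infinite line defect

Let $g_2=g_4=0$ and $\delta=g_1-g_3\ne0$. This case is also accessible by the scalar Wiener–Hopf method, and it provides another test of section 4.

Now $h=0$, $w=\pm\delta q/2$, and $\chi$ equals $p/(p-g_1)$ and $p/(p-g_3)$ on the two sheets. There are no zeros or windings, so $\mathcal P$ is empty. We take $c>0$. By equations (19) and (28), the two values of $\Phi$ at $t=0$ are $1+\delta v_1$ and $1-\delta v_3$, and their product is one. Folding $\Gamma$ onto the cut $t\ge1$ in equation (30) gives

$$
1+\delta v_1=\frac1{1-\delta v_3}=e^{\Lambda/2},\qquad\Lambda=\frac1\pi\int_0^\pi dk\,\ln\frac{p-g_3}{p-g_1}. \tag{43}
$$

Let $R_1=R(\mathbf 0,\mathbf e_1)$. A unit current flowing from $\mathbf e_1$ to infinity produces the voltage $R_1-v_1$ across the bond from $\mathbf e_1$ to the origin. Increasing the conductance of this bond by $\delta$ divides that voltage by $1+\delta R_1$. It also moves the junction to $\mathbf e_1$, so the new voltage is $v_3$. Combining this with equations (3) and (43), we find

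$$
R_1=\frac1{g_1-g_3}\left[\exp\left(\int_{g_3}^{g_1}R^\parallel(g)\,dg\right)-1\right]. \tag{44}
$$

The limit $g_3\to g_1$ recovers equation (3).

The averages of $\ln p$, $\ln(p^2-1)$ and $s$ over $k$ are $\ln(1+\sqrt2)$, $\ln4$ and $4\mathsf G/\pi$, where $\mathsf G$ is Catalan's constant. For $g_3=0$, they yield the values in table 2. As Rayleigh's law requires, each lies between the results for a single bond and for a full line.

**Table 2.** Resistance across a modified bond. For the semi-infinite line, the terminal bond is taken.

| Strength | Single bond [5] | Semi-infinite line | Full line [7] |
|---|---|---|---|
| $g_1\to1$ | $1$ | $\frac{1+\sqrt2}2\,e^{2\mathsf G/\pi}-1\approx1.163$ | $1+\frac1\pi$ |
| $g_1=-1$ | $\frac13$ | $1-\frac{1+\sqrt2}2\,e^{-2\mathsf G/\pi}\approx0.326$ | $\frac1\pi$ |

## 6. Conclusions

We have obtained the resistance between any two nodes of a square lattice containing four semi-infinite line defects that meet at a point. Equation (18) holds for all finite positive arm resistances. Its two fundamental solutions are given in closed form whenever the normalized discriminant has simple roots, and also for crossing lines. The resistances in the remaining cases are limits of these. This removes the need for translational symmetry in reference [7], both for the semi-infinite line mentioned there and for corners and junctions.

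Compared with a straight line, the resistance requires one more integration and the solution of at most two transcendental equations. Any finite modification of the junction can be added by the method of reference [6], with equation (18) as the unperturbed Green's function. Junctions with alternating or tilted arms are not covered, and it remains open whether they possess a similar invariant.

## Appendix A. Junction of perpendicular line defects

The planar dual of our network is a square lattice in which the bonds crossing arm $j$ have resistance $1-g_j$. These bonds form four semi-infinite perpendicular line defects, in the terminology of reference [7], which start from one plaquette.

Join two dual nodes by a simple path. It crosses a set $\Pi$ of bonds of the original lattice. Let $c_e$ be the conductance of a bond $e$, and let $\mathbf a_e$, $\mathbf b_e$ be its ends, with $\mathbf a_e$ on the left of the path if $e\in\Pi$.

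Every finitely supported unit flow between the two dual nodes is the flow along the path plus loop currents. The loop currents form a finitely supported function $V$ on the original nodes. By Thomson's principle and recurrence [3], the resistance of the dual network is

$$
R^\perp=\inf_V\sum_ec_e\big[\mathbf 1_\Pi(e)-V(\mathbf a_e)+V(\mathbf b_e)\big]^2=\sum_{e\in\Pi}c_e-\sum_{\mathbf r,\mathbf r'}I(\mathbf r)\,G(\mathbf r,\mathbf r')\,I(\mathbf r'), \tag{A.1}
$$

where $I(\mathbf r)=\sum_{e\in\Pi}c_e(\delta_{\mathbf r,\mathbf a_e}-\delta_{\mathbf r,\mathbf b_e})$. The last expression involves finitely many values of equation (18).

## Appendix B. First-order check for the corner

Let $a=R_0/2$. In the perfect lattice, a unit current injected at the origin sends $i_n=a(n+1,0)-a(n,0)$ through bond $n\ge0$ of each arm. We have $i_0=1/4$ and, by the same formula, $i_{-1}=-1/4$.

By reciprocity, each modified bond changes $v_1$, to first order, by $g\,i_n$ times the voltage across that bond when a unit current flows from $\mathbf 0$ to $\mathbf e_1$.

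On arm 1, this voltage is $i_n-i_{n-1}$. On arm 2, it is $\ell_n-\ell_{n+1}$, where $\ell_n=a(1,n)-a(0,n)$. Kirchhoff's law gives $\ell_0=1/4$ and $\ell_n=-(i_n-i_{n-1})/2$ for $n\ge1$. With $M=\sum_{n\ge1}(i_n-i_{n-1})^2$, summation by parts yields

$$
\sum_{n\ge0}i_n(i_n-i_{n-1})=\frac3{32}+\frac M2,\qquad\sum_{n\ge0}i_n(\ell_n-\ell_{n+1})=\frac1{16}-\frac M2 .
$$

The two contributions add up to $5/32$, as in equation (40).
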